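\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\hh}{\tfrac12}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A uniform asymptotic formula for the $6j$ symbols of $U_q(\mathfrak{sl}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We approximate the $6j$ symbols at $q=\exp(\pi i/r)$ by Wigner rotation matrices, with an error bound valid for every $r$ and all admissible labels. We deduce a uniform estimate in terms of the Gram determinant, and the asymptotics in the two cases left open by Taylor and Woodward.
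\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\ge3$ and put $h=\pi/r$, $q=e^{ih}$. The $6j$ symbol assigns a real number $\{j\}$ to each admissible labelling of the edges of a tetrahedron by half-integers $j_{ab}$. We use the symmetric normalization of \cite{TW}. Put $J_{ab}=j_{ab}+\hh$, and let $G$ be the Gram matrix, with entries $\cos 2hJ_{ab}$ off the diagonal and $1$ on it. A non-degenerate spherical tetrahedron with edge lengths $2hJ_{ab}$ exists if and only if $\det G>0$.

Taylor and Woodward \cite{TW} studied $\{j\}$ along \emph{rays}, that is, for labels $kj_{ab}$ and $r(k)=k(r-2)+2$ with $k\to\infty$. They sorted the limiting tetrahedra into seven types (a)--(g), and gave a separate formula for each type except (c), in which exactly one face is degenerate. They also left open the classically forbidden case, in which the tetrahedron does not exist. Their first question asks for one formula covering all cases, or at least for uniform estimates. We give both.

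The non-degenerate case was reproved with Toeplitz operators by March\'e and Paul \cite{MP}. For $q=1$ it is due to Roberts \cite{Ro}, and the flat and forbidden cases along rays are treated by Garoufalidis and van der Veen \cite{GV}; see also \cite{Gu,SG}. The results of \cite{BY,CM} concern the root $\exp(2\pi i/r)$, where the behavior is different. The idea of approximating by a rotation matrix with the same phase is due to Littlejohn and Yu \cite{LY}. They proposed such a formula for $q=1$ and tested it numerically, and Yu \cite{Yu} derived it by symbol calculus. We know of no earlier uniform error bound, even for $q=1$.

Let $t_1\ge t_2\ge t_3\ge t_4$ be the sums of the $J_{ab}$ over the four faces. Let $p_1\le p_2\le p_3\le p_4$ be their sums over the three quadrilaterals, together with the number $r$. Admissibility means that the sixteen numbers $m_{ij}=p_j-t_i$ lie in $\hh+\mathbb Z_{\ge0}$. Put
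\begin{gather*}
n=m_{11}-\hh,\quad \alpha=p_2-p_1,\quad \beta=t_1-t_2,\quad \mu=\tfrac{\alpha+\beta}2,\quad \nu=\tfrac{\beta-\alpha}2,\quad \ell=m_{11}+\mu,\\
A=m_{43}+\ell,\quad B=m_{33}+\ell,\quad \sigma=\hh(m_{31}+m_{42}),\quad \rho=\min(m_{23},m_{32}).
\end{gather*}
Let $\tau(z)$ be the possibly non-existent tetrahedron with
\[
J_{12}=z,\quad J_{13},J_{23}=\hh(A\pm\mu),\quad J_{14},J_{24}=\hh(B\pm\nu),\quad J_{34}=\sigma .
\]
We call $\tau(\ell)$ the \emph{reduced} tetrahedron. It has the same $|\{j\}|$ and $\det G$ as the given one. Let $\vartheta(z)$ be the interior dihedral angle of $\tau(z)$ along the edge $12$. Its cosine is the explicit real function \eqref{cos} on $(\mu,B)$, of modulus greater than $1$ where $\tau(z)$ does not exist. Let $z_-$ be the infimum of the $z>\mu$ with $|\cos\vartheta|\le1$. The \emph{phase} is the pair
\begin{equation}\label{phase}
\phi=\int_\mu^\ell\operatorname{Re}\vartheta\,dz,\qquad
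\psi=\int_\ell^{\max(\ell,z_-)}\arccosh|\cos\vartheta|\,dz,
\end{equation}
where $\operatorname{Re}\vartheta$ is $0$ if $\cos\vartheta\ge1$ and $\pi$ if $\cos\vartheta\le-1$.

On the other side we have the rotation matrix element of spin $\ell-\hh$,
\[
d(\omega)=\Big(\frac{n!\,(n+\alpha+\beta)!}{(n+\alpha)!\,(n+\beta)!}\Big)^{1/2}\sin^\alpha\frac\omega2\,\cos^\beta\frac\omega2\,P_n^{(\alpha,\beta)}(\cos\omega).
\]
Its phase is defined by \eqref{phase} with
\[
\cos\vartheta=\frac{z^2\cos\omega-\mu\nu}{\sqrt{N(z)}},\qquad N(z)=(z^2-\mu^2)(z^2-\nu^2),
\]
and its analog of $\det G$ is $D_0=\ell^2\sin^2\omega-\mu^2-\nu^2+2\mu\nu\cos\omega$. Finally, put
\[
\xi(m)=\frac{\Gamma(m+\hh)}{\sqrt{2\pi}\,m^me^{-m}}=1+O(1/m),\qquad
\Xi=\prod_{i=3,4}\Big(\frac{\xi(m_{i2})\,\xi(m_{2i})}{\xi(m_{i1})\,\xi(m_{1i})}\Big)^{1/2}.
\]

\begin{theorem}\label{main}
For every $r$ and every admissible labelling there is a unique $\omega\in(0,\pi)$ for which the two phases agree. The ratio $D_0/\det G$ is positive, and is defined by continuity when $\det G=0$. One has
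\[
\{j\}=(-1)^{p_1}\sqrt2\,h^{3/2}\,\Xi\,\Big(\frac{D_0}{\det G}\Big)^{1/4}\big(d(\omega)+e\big),\qquad
|e|\le\eps\,\Big(|d(\omega)|+\frac{\sin\omega}{\ell}|d'(\omega)|\Big),
\]
with $\eps=\min(C/\rho,\,C_\ell/B)$. Here $C$ is an absolute constant and $C_\ell$ depends only on $\ell$. In particular, since $\ell\le\rho$, we have $\eps\to0$ as $B\to\infty$, uniformly in $r$ and the labels.
\end{theorem}

The labels need not lie on a ray, and may have different orders of magnitude. Some growth condition is needed for an asymptotic statement, since $B$ stays bounded when the labels do. On a ray either $B$ grows linearly or $B=1$. In the second case the symbol is exactly $\pm[t_3-t_4+1]^{-1/2}$ by \eqref{racah}; these are the symbols of order $k^{-1/2}$ and $k^0$ in \cite[(f), (g)]{TW}. Since the constants do not depend on $r$, the limit $r\to\infty$ gives a formula for $q=1$, of the kind proposed in \cite{LY}.

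\begin{theorem}\label{cases}
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that, for every $r$ and every admissible labelling,
\[
|\{j\}|\le C\,r^{-3/2}\,|\det G|^{-1/4}e^{-\psi}.
\]
\item[(ii)] On a ray whose limiting tetrahedron exists and has exactly one degenerate face,
\[
\{j\}=(-1)^{p_1}\frac{2^{-1/4}\pi}{r^{5/4}}\Big(\frac{s_{22}}{s_{12}s_{21}s_{33}s_{34}s_{43}s_{44}}\Big)^{1/4}\big(1+O(1/k)\big),
\]
where $r=r(k)$ and $s_{ij}=\sin hm_{ij}$.
\item[(iii)] If $\det G\le-\delta<0$, then $\psi\ge c_\delta r$ with $c_\delta>0$, and
\[
\{j\}=\pm\frac{\Xi}{\big(\xi(m_{11})\xi(m_{12})\xi(m_{21})\big)^{1/2}}\cdot\frac{\pi e^{-\psi}}{r^{3/2}|\det G|^{1/4}}\big(1+O_\delta(1/r)\big).
\]
The sign is $(-1)^{p_1}$ if $\phi=0$ and $(-1)^{p_1+n}$ otherwise.
\end{enumerate}
\end{theorem}

Part (i) is sharp up to the constant, by the non-degenerate formula of \cite{TW}. Part (iii) applies to every classically forbidden ray, and its first fraction is $1+O(1/k)$ if the limiting faces are non-degenerate.

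As in \cite{SG,TW}, the proof starts from a three-term recursion. We write it as the recursion for Jacobi polynomials with a slowly varying argument. We then deform the parameters, including $r$, keeping the phase fixed, until the argument is constant. Schl\"afli's formula solves the linearized equation, as required in Moser's deformation method, and a monotone quadratic form of Sonin's type controls the error.

Section 2 fixes notation and Section 3 contains the geometric estimates. Theorem \ref{main} is proved in Section 4, and the three parts of Theorem \ref{cases} in Sections 5 to 7. Section 8 lists what remains open.

\section{Background}

We write $s_x=\sin hx$, $c_x=\cos hx$, $S(x)=s_x/(hx)$ and $[x]=s_x/s_1$. The constants in $O$, $\lesssim$ and $\asymp$ are absolute unless we say otherwise.

\subsection{The $6j$ symbols}
Since $[x+1]!\,[r-2-x]!=[r-1]!$, Racah's formula \cite[\S2.2]{TW} becomes
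\begin{equation}\label{racah}
(-1)^{p_1}\{j\}=\frac{\prod_{i,j}[m_{ij}-\hh]!^{1/2}}{[r-1]!}\sum_{k=0}^n\frac{(-1)^k}{\prod_j[p_j-p_1+k]!\,\prod_i[m_{i1}-\hh-k]!}.
\end{equation}
The right side depends only on $(m_{ij})$. The reduced labelling has the same matrix, namely
\begin{equation}\label{matrix}
(m_{ij})=\begin{pmatrix}\ell-\mu&\ell-\nu&m_{13}&m_{14}\\ \ell+\nu&\ell+\mu&m_{13}+\beta&m_{14}+\beta\\ m_{31}&m_{31}+\alpha&B-\ell&r-A-\ell\\ m_{41}&m_{41}+\alpha&A-\ell&r-B-\ell\end{pmatrix},
\end{equation}
with $m_{31}+m_{41}+\alpha=2\sigma$ and $m_{13}+m_{14}+\beta=r-2\sigma$. Replacing $\ell$ by $z$ changes only the diagonal blocks. The entries increase along rows and columns, so
\[
\ell\le\rho\le B-\ell,\qquad B\le A\le r-B,\qquad \alpha+\beta\le r/3 .
\]
From now on we work with the reduced labelling. We allow the $t_i$ and $p_j$ to be real, in the same order, with $r=\sum p_j-\sum t_i$. In Sections 4.1, 4.3 and 4.4, $n,\alpha,\beta$ are always integers.

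\subsection{Spherical tetrahedra}
Put the edge $12$ of $\tau(z)$ in the first coordinate plane of $\mathbb R^4$, with its midpoint on the first axis. The first two coordinates of vertex $3$ are then $c_Ac_\mu/c_z$ and $s_As_\mu/s_z$. Those of vertex $4$ are obtained by writing $B,\nu$ for $A,\mu$. Their inner product gives
\begin{equation}\label{cos}
c_{2\sigma}=b_0(z)+W(z)\frac{\sqrt{N(z)}}{z^2}\cos\vartheta,
\end{equation}
where
\begin{gather*}
b_0=\frac{c_\mu c_\nu c_Ac_B}{c_z^2}+\frac{s_\mu s_\nu s_As_B}{s_z^2},\\
W=\frac{\big(S(z-\mu)S(z+\mu)S(z-\nu)S(z+\nu)(s_A^2-s_z^2)(s_B^2-s_z^2)\big)^{1/2}}{S(2z)^2}.
\end{gather*}
Define
\[
F=\frac{\mu\nu}{z^2}+\frac{c_{2\sigma}-b_0}{W},\qquad D=z^2(1-F^2)-\mu^2-\nu^2+2\mu\nu F .
\]
The poles at $0$ cancel, so $F$ and $D$ are even and holomorphic for $|z|<B$. The Gram matrix $G(z)$ of $\tau(z)$ satisfies
\begin{equation}\label{FD}
\cos\vartheta=\frac{z^2F-\mu\nu}{\sqrt N},\qquad D=\frac{N\sin^2\vartheta}{z^2},\qquad \det G(z)=\Big(\frac{Ws_{2z}}{z}\Big)^2D .
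\end{equation}
The rotation matrix corresponds to the constant function $F\equiv X:=\cos\omega$.

Formulas \eqref{cos} and \eqref{FD} for $\det G$ hold for any edge of any labelling. They are unchanged when $(A,B)$ is replaced by $(B,A)$ or by $(r-B,r-A)$. The first move exchanges two rows of $(m_{ij})$, and the second exchanges the column of $r$ with another column. These moves generate all permutations of rows and columns, so reduction preserves $\det G$.

Put $P^2=s_{32}s_{42}s_{13}s_{14}$ and $Q^2=s_{31}s_{41}s_{23}s_{24}$, where $s_{ij}=\sin hm_{ij}$.

\begin{lemma}\label{roots}
One has $\det G(z)=4s_{2\sigma}^2(s_z^2-s_{z_-}^2)(s_R^2-s_z^2)$, where $\mu\le z_-<R\le B$ and
\[
s_{z_-}^2=s_\mu^2+(P-Q)^2/s_{2\sigma}^2,\qquad s_R^2=s_\mu^2+(P+Q)^2/s_{2\sigma}^2 .
\]
\end{lemma}

\begin{proof}
The determinant is quadratic in $s_z^2$ with leading coefficient $-4s_{2\sigma}^2$. It vanishes when the faces $134$ and $234$ are laid flat. If $\omega_1,\omega_2$ are their angles at vertex $3$, then in these positions
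\[
s_z^2=s_\mu^2+s_{A+\mu}s_{A-\mu}\sin^2\tfrac{\omega_1\pm\omega_2}2 .
\]
The half-angle formulas give $\sin^2\frac{\omega_1}2$ and $\cos^2\frac{\omega_1}2$ as $s_{31}s_{23}$ and $s_{14}s_{42}$ divided by $s_{A+\mu}s_{2\sigma}$. They give $\sin^2\frac{\omega_2}2$ and $\cos^2\frac{\omega_2}2$ as $s_{32}s_{13}$ and $s_{24}s_{41}$ divided by $s_{A-\mu}s_{2\sigma}$. Substitution gives the two roots. The triangle inequalities for the flat tetrahedra give $R\le B$.
\end{proof}

\subsection{Rotation matrices}
Put $z_i=i+\mu+\hh$, so that $z_n=\ell$, and
\[
a(x)^2=\frac{N(x)}{x^2(4x^2-1)},\qquad b(z)=\frac{\mu\nu}{z^2-\frac14}.
\]
Terms with a factor $\mu\nu$ are omitted when $\mu\nu=0$. The \emph{recursion with potential $F$} is
\begin{equation}\label{rec}
a(z_i+\hh)v_{i+1}+a(z_i-\hh)v_{i-1}=\big(F(z_i)-b(z_i)\big)v_i,\qquad 0\le i\le n .
\end{equation}
Here $a(\mu)=0$. We treat the product $a(\mu)v_{-1}$ as a free variable, and call a solution \emph{regular} if it vanishes. Put
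\[
\hat v=a(\ell+\hh)v_{n+1}-a(\ell-\hh)v_{n-1},\qquad \|v\|=|v_n|+|\hat v| .
\]
The pair $(v_n,\hat v)$ is a system of coordinates on the space of solutions. The Wronskian $\Wr(u,v)=a(z_i+\hh)(u_iv_{i+1}-u_{i+1}v_i)$ is independent of $i$ and equals $\hh(u_n\hat v-\hat uv_n)$.

Let $d_i$ be the function $d$ with $i$ in place of $n$. The functions $v_i=z_i^{1/2}d_i$ are orthonormal in $L^2(dX)$, and form a regular solution with constant potential $X$. The operator $(1-X^2)\partial_X-X$ is skew-adjoint and raises degrees by at most one. Comparing leading coefficients gives $\ell\hat v=\sin\omega\,\partial_\omega v_n+\hh(X+b(\ell))v_n$. So for this solution
\begin{equation}\label{env}
\|v\|\lesssim\ell^{1/2}\big(|d|+\ell^{-1}\sin\omega\,|d'|\big).
\end{equation}

\section{Geometry of the reduced tetrahedron}

\subsection{Scales}

\begin{lemma}\label{scales}
There is an absolute $\theta<1$ with $\ell\le\theta R$, and $R^2\gtrsim\rho B$. Fix $\theta'\in(\theta,1)$. For $|z|\le\theta'B$ one has $|W|\asymp s_As_B$ and $F=O(1)$. For $|z|\le\theta'R$ one has $D=(z^2-z_-^2)\kappa(z)$, where $\kappa$ is holomorphic, positive on the real axis, and
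\[
|\kappa(z)|\asymp\kappa(0),\qquad \rho^2/R^2\lesssim\kappa(0)\lesssim1 .
\]
\end{lemma}

\begin{proof}
Let $u,w,u',w',x$ be $h$ times $m_{31},m_{41},m_{13},m_{14},m_{11}$, and let a bar denote multiplication by $h$. Then $w\ge u\ge x+\bar\beta$ and $w'\ge u'\ge x+\bar\alpha$. Put
\[
\eta=\frac{\sin u\sin w}{\sin(u+w+\bar\alpha)},\quad\text{so that}\quad \eta+\sin\bar\alpha=\frac{\sin(u+\bar\alpha)\sin(w+\bar\alpha)}{\sin(u+w+\bar\alpha)},
\]
and define $\eta'$ from $u',w',\bar\beta$ in the same way. Then $\eta$ increases with $u$ and $w$, and
\begin{equation}\label{PQ}
P^2=s_{2\sigma}^2(\eta+\sin\bar\alpha)\eta',\qquad Q^2=s_{2\sigma}^2\,\eta(\eta'+\sin\bar\beta).
\end{equation}
Replace $u,w,u',w'$ by their lower bounds and use the concavity of $\log\sin$. This gives
\[
\frac{P+Q}{s_{2\sigma}}\ge\frac{2\sin(\bar\ell+\bar\mu)\sin\bar\ell\cos\bar\nu}{\sin(2\bar\ell+\bar\mu)}\ge\cos\bar\mu\tan\bar\ell .
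\]
As $\bar\ell\le\pi/4$, we get $s_R\ge\tan\bar\ell$. This proves $\ell\le\theta R$ unless $\bar\ell$ is small. If it is small, one of $w,w'$ exceeds $\hh$, say $w'$. Up to factors $1-O(\bar\ell)$ we then have $\eta'\ge x+\bar\alpha$ and $\eta\ge(x+\bar\beta)^2/(2x+2\bar\beta+\bar\alpha)$. Hence $P/s_{2\sigma}\ge(x+\bar\alpha)/\sqrt2$ and $Q/s_{2\sigma}\ge(x+\bar\beta)/\sqrt2$, up to the same factors. Thus $s_R\ge\sqrt2\,\bar\ell\,(1-O(\bar\ell))$, which suffices.

Next we claim that
\begin{equation}\label{lower}
s_{2\sigma}s_R^2\gtrsim h\rho\,s_As_B,\qquad s_R^2\gtrsim h^2\rho B .
\end{equation}
Transposing $(m_{ij})$ preserves all these quantities, so assume $2h\sigma\le\pi/2$. Then $s_{2\sigma}\asymp w+\bar\alpha\le w+u'$ and $w'\ge\pi/12$, so that $\sin w'\asymp\sin(w'+\bar\beta)\asymp w+u'$. Therefore
\[
s_{2\sigma}s_R^2\ge\frac{P^2+Q^2}{s_{2\sigma}}\asymp(w+u')\Big((u+\bar\alpha)u'+\frac{uw(u'+\bar\beta)}{w+\bar\alpha}\Big).
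\]
The last bracket is $\gtrsim h\rho\,(u+u')$: use its first term if $u'\ge u$, and its second otherwise, when $\bar\alpha\le w$. Since $hB\le2(u+u')$ and $hA\le2(w+u')$, this proves \eqref{lower}.

The estimate for $W$ is clear from its factors, because $\mu\le B/2$ and $B\le A\le r-B$. The law of cosines in the face $134$, with $s_\mu,|s_\nu|\le s_B\le s_A$, gives $c_{2\sigma}=c_\mu c_\nu c_Ac_B+O(s_As_B)$. Hence $F=O(1)$ on the circle $|z|=\theta'B$, and so inside it. By \eqref{FD} and Lemma \ref{roots}, $|\kappa|\asymp(hRs_{2\sigma}/s_As_B)^2$. The lower bound for $\kappa$ now follows from \eqref{lower}. The upper bound follows from $D(i\theta'R)=O(R^2)$.
\end{proof}

In particular $\ell\le\rho\lesssim R\le B$. Below, ``the disc'' means $|z|\le\theta'R$, where $\theta'>\theta$ may be decreased finitely many times. For a function $\gamma$ on the disc, $\|\gamma\|$ is its supremum norm. For even functions of $z$, a prime denotes $d/d(z^2)$.

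\subsection{Variation of the phase}
Put
\[
L\gamma=D\gamma'+\hh D'\gamma,\qquad \Psi=\int_\mu^{z_-}\arccosh|\cos\vartheta|\,dz .
\]
Let the parameters vary with $\ell,\mu,\nu$ fixed, and suppose $\dot F=L\gamma$ with $\gamma$ even and holomorphic. By \eqref{FD},
\begin{equation}\label{thetadot}
\dot\vartheta=-z\dot FD^{-1/2}=-\hh\,\partial_z(\gamma D^{1/2}).
\end{equation}
Note that $D(z_-)=0$ and $D(\mu)=-(\mu F(\mu)-\nu)^2$. Integration gives
\begin{equation}\label{var}
\dot\phi=-\hh\gamma(\ell)D(\ell)^{1/2},\qquad \dot\psi=\pm\hh\gamma(\ell)|D(\ell)|^{1/2},\qquad \dot\Psi=\hh\gamma(\mu)(\mu F(\mu)-\nu).
\end{equation}
The first formula applies when $D(\ell)>0$, and the second when $D(\ell)<0$. The sign is that of $\cos\vartheta$ on $(\mu,z_-)$, which is the sign of $\mu F(\mu)-\nu$. The case $z_-=\mu$ follows by continuity.

For $F\equiv X$ and $\dot X=1$ we can take $\gamma=2/(1-X^2)$. So $\phi$ is strictly monotone on the interval where $D_0>0$. On either side of that interval $\psi$ is strictly monotone, with $\phi=0$ on one side and $\phi=\pi m_{11}$ on the other. Thus the phase determines $\omega$. Denote by $\Psi_0$ the value of $\Psi$ for $F\equiv X$. It vanishes at $X=\nu/\mu$, so \eqref{var} gives
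\begin{equation}\label{d0}
d_0(\omega)=\Upsilon e^{-\Psi_0},\qquad \Upsilon^2=\frac{(\alpha+\beta)!\,\alpha^\alpha\beta^\beta}{\alpha!\,\beta!\,(\alpha+\beta)^{\alpha+\beta}},
\end{equation}
with $0^0=1$; for $\alpha\beta=0$ use continuity in real $\alpha,\beta$.

Now vary $\sigma$ alone, so that $\dot F=-2hs_{2\sigma}/W$. Substituting $y=s_z^2$ and using Lemma \ref{roots}, we find
\begin{equation}\label{sigma}
\int_{\mu^2}^{z_-^2}\frac{\partial_\sigma F}{\sqrt{-D}}\,d(z^2)=-2\int_{s_\mu^2}^{s_{z_-}^2}\frac{dy}{\sqrt{(s_{z_-}^2-y)(s_R^2-y)}}=-2\Big|\log\frac PQ\Big| .
\end{equation}
Suppose $\alpha,\beta>0$. By \eqref{PQ}, $P/Q$ decreases from $\infty$ to $0$ on the interval of $\sigma$ where $m_{31},m_{13}>0$. The quantity $\mu F(\mu)-\nu$ also decreases, and it vanishes exactly when $P=Q$. So it has the sign of $P-Q$, and on this whole interval
\begin{equation}\label{dPsi}
\partial_\sigma\Psi=-\log(P/Q).
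\end{equation}
If $\alpha=0$, then $P\le Q$. By continuity, $\cos\vartheta>1$ cannot then occur on $(\mu,z_-)$. Likewise $\cos\vartheta<-1$ cannot occur there if $\beta=0$.

\subsection{Lowering the curvature}
Let $\partial_1$ be the vector field that decreases $t_3$ and $t_4$ at unit speed, and $\partial_2$ the one that increases $p_3$ and $p_4$. Both increase $r$, fix $n,\alpha,\beta$, and preserve the order of the $t_i$ and $p_j$. Note that $\partial_1-\partial_2=\partial_\sigma$. Put $\rho_*=\min(m_{13},m_{31})$.

\begin{proposition}\label{fields}
There are even holomorphic functions $\gamma_1,\gamma_2$ on the disc with $L\gamma_i=\partial_iF$. They satisfy $\gamma_1<0<\gamma_2$ on the real axis, and
\[
\|\gamma_i\|\lesssim|\gamma_i(\ell)|\lesssim(\rho\rho_*)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Let $z_-<z<R$, and let $\theta_{ab}$ be the exterior dihedral angles of $\tau(z)$. Schl\"afli's formula \cite{Mi} reads $d\Vol=-h\sum J_{ab}\,d\theta_{ab}$. Hence
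\begin{equation}\label{action}
\mathcal S=\sum J_{ab}\theta_{ab}+\frac r\pi\Vol\qquad\text{satisfies}\qquad d\mathcal S=\sum\theta_{ab}\,dJ_{ab}+\frac{\Vol}\pi\,dr .
\end{equation}
Increasing $r$ with all $J_{ab}$ fixed is the same as increasing $p_4$. By \eqref{action}, this gives $\dot\vartheta=-\partial_z\Vol/\pi$. By \eqref{thetadot}, $\dot F=L\gamma$ for $\gamma=2\Vol/(\pi\sqrt D)$. Central projection to the standard simplex $\{x_i\ge0,\ \sum x_i=1\}$, with \eqref{FD}, gives
\[
\gamma=\frac{2Ws_{2z}}{\pi z}\int\frac{dx_1dx_2dx_3}{(x^TG(z)x)^2},\qquad x^TG(z)x=x^TG(R)x+4(s_R^2-s_z^2)x_1x_2 .
\]
The matrix $G(R)$ is positive semidefinite. On the disc, $s_R^2-s_z^2=s_{R-z}s_{R+z}$ has modulus $\asymp s_R^2$ and argument bounded away from $\pi$. So $|x^TG(z)x|\asymp x^TG(0)x$ on the simplex. The last quantity is positive, since it is at least $x^TG(z)x$ for $z_-<z<R$. Therefore $\gamma$ extends holomorphically, is positive on the real axis, and satisfies $\|\gamma\|\lesssim\gamma(z)$ for real $z$ in the disc. The equation $\dot F=L\gamma$ persists by analytic continuation.

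Now apply this argument after replacing vertex $3$, vertex $4$, or both by their antipodes. Each replacement changes $\vartheta$ to $\pi-\vartheta$, and $J$ to $r/2-J$ on the three edges at that vertex. It preserves $\det G$ and the entry $G_{12}$. Increasing $r$ with the new labels fixed amounts to decreasing $t_4$, decreasing $t_3$, or increasing $p_3$, respectively. The resulting $\gamma$ is negative in the first two cases and positive in the third. Adding in pairs gives $\gamma_1$ and $\gamma_2$.

For the last bound, note that $L(\gamma_1-\gamma_2)=\partial_\sigma F$. So by \eqref{sigma},
\[
|\gamma_1(\mu)|+|\gamma_2(\mu)|=2|\log(P/Q)|\,|D(\mu)|^{-1/2}.
\]
Lemmas \ref{roots} and \ref{scales} give $|D(\mu)|\gtrsim\rho^2(P-Q)^2/(P+Q)^2$. Hence the left side is $\lesssim(1+|\log(P/Q)|)/\rho$; for $P=Q$ use continuity. Since $\sin y/y$ decreases,
\[
|\log(P/Q)|\le\log\max(m_{32}/m_{31},\,m_{23}/m_{13})\le\log(2\rho/\rho_*).
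\]
For the last step, if $m_{31}\le m_{13}$ then $m_{23}\le2m_{13}$ and $m_{32}\le2\rho$, and the other case is symmetric.
\end{proof}

\begin{remark}
For the reduced tetrahedron with $\det G>0$ one has $\phi=\pi p_1-\mathcal S$. Indeed, both sides have $\ell$-derivative $\vartheta$, and they agree on the flat tetrahedron $\tau(z_-)$. The classical approximation $d\approx(2/\pi)^{1/2}D_0^{-1/4}\cos(\phi-\pi/4)$ then turns Theorem \ref{main} into $2\pi r^{-3/2}(\det G)^{-1/4}\cos(\mathcal S+\pi/4)$. This is case (a) of \cite{TW}, except that the volume is printed there with the opposite sign. The symbol with $r=6$ and all $j_{ab}=1$, which vanishes, agrees with the sign in \eqref{action}.
\end{remark}

\section{The uniform formula}

\subsection{Summation identities}
The first lemma is a standard way of solving a difference equation on a bounded domain; compare \cite{FS}.

\begin{lemma}\label{average}
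Let $f$ be holomorphic with $|f|\le1$ for $|z|\le M$, and fix $\theta'<1$. If $M$ is large, there is a holomorphic $\tilde f$ on $|z|\le\theta'M$ with
\[
\tilde f(z+\hh)+\tilde f(z-\hh)=f(z),\qquad \tilde f=\hh f+O(M^{-2}).
\]
The map $f\mapsto\tilde f$ is linear, and preserves parity and reality.
\end{lemma}

\begin{proof}
Put
\[
\tilde f(z)=\frac1{2i}\int_{-iM}^{iM}\frac{f(\zeta)\,d\zeta}{\cos\pi(\zeta-z)},
\]
along a path that crosses the line $\operatorname{Im}\zeta=\operatorname{Im}z$ only at $z$. The equation follows from the residue theorem. Take the path vertical for $|\zeta-z|\le\hh(1-\theta')M$. That part contributes $\hh f(z)+O(M^{-2})$ by Taylor's formula, and the rest is exponentially small.
\end{proof}

For the rest of this subsection, $\ell$ exceeds a large absolute constant $\ell_0$, so that $\rho$ and $R$ are large. We consider \eqref{rec} with any even real holomorphic potential $\tilde F=F+O(R^{-2})$ on the disc.

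Let $\gamma$ be even and holomorphic, and put $g(z)=z\gamma(z)$. Define $K(x)=\tilde f(x)-\mu\nu\gamma(\hh)/(2x)$, where
\[
f=z\gamma\tilde F-\mu\nu z\,\frac{\gamma-\gamma(\hh)}{z^2-\frac14}.
\]
Then $K$ is odd and $K(z+\hh)+K(z-\hh)=g\,(\tilde F-b)$. Lemma \ref{average} and the Schwarz lemma give
\begin{equation}\label{K}
K(x)=\hh\gamma(x)\big(xF(x)-\mu\nu/x\big)+O(|x|\,\|\gamma\|/R^2),\qquad |x|\ge\mu .
\end{equation}
For solutions $u,v$ and $x=z_i+\hh$, $-1\le i\le n$, define the symmetric form
\[
T_x(u,v)=a(x)^2\big(g(x-\hh)u_{i+1}v_{i+1}+g(x+\hh)u_iv_i\big)-K(x)a(x)(u_iv_{i+1}+u_{i+1}v_i).
\]
Write $a_\pm=a(z\pm\hh)$, $K_\pm=K(z\pm\hh)$ and $g_\pm=g(z\pm1)$, and put
\begin{align*}
\LL\gamma&=a_+^2g_+-a_-^2g_--(\tilde F-b)(K_+-K_-),\\
\Delta(x)&=\gamma(x-\hh)\gamma(x+\hh)\frac{N(x)}{4x^2}-K(x)^2 .
\end{align*}

\begin{lemma}\label{forms}
The functions $\Delta$ and $\LL\gamma$ are holomorphic on the disc, and
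\[
\Delta=\tfrac14\gamma^2D+O(\|\gamma\|^2),\qquad \LL\gamma=L\gamma+O(\|\gamma\|/R^2).
\]
Moreover,
\begin{gather}
T_{z_i+1/2}(u,v)-T_{z_i-1/2}(u,v)=\LL\gamma(z_i)\,u_iv_i,\label{tele}\\
T_x(u,v)^2=T_x(u,u)T_x(v,v)-\Delta(x)\Wr(u,v)^2.\label{disc}
\end{gather}
If $v$ is regular, then $T_\mu(u,v)=-K(\mu)\Wr(u,v)$.
\end{lemma}

\begin{proof}
At $z=z_i$, write $a_\pm v_{i\pm1}=\hh(cv_i\pm y)$ with $c=\tilde F-b$. Then
\begin{equation}\label{T}
T_{z\pm1/2}(v,v)=\tfrac14g\,(cv_i\pm y)^2+a_\pm^2g_\pm v_i^2-K_\pm v_i(cv_i\pm y).
\end{equation}
Subtracting and using $K_++K_-=gc$ gives \eqref{tele}. Since $\Delta=a^2g(x-\hh)g(x+\hh)-K^2$, \eqref{disc} is the formula for the determinant of $T_x$. The value of $T_\mu$ follows from the definition.

The function $\Delta$ is even, and the coefficients of $x^{-2}$ in its two terms cancel. So it is holomorphic. Its estimate holds on the boundary of the disc by \eqref{K} and the identity $N-(x^2F-\mu\nu)^2=x^2D$. It holds inside by the maximum principle. Next,
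\[
z\gamma\,\LL\gamma=\Delta(z+\hh)-\Delta(z-\hh).
\]
If $|\gamma|\gtrsim\|\gamma\|$ everywhere, this shows that $\LL\gamma$ is holomorphic. Cauchy's estimates then give $\LL\gamma=(\gamma^2D)'/(2\gamma)+O(\|\gamma\|/R^2)$, as claimed. Every $\gamma$ is a difference of two such functions of comparable norm, and $\LL$ is linear.
\end{proof}

Let $\sum'$ denote a sum over $0\le i\le n$ in which the last term is halved.

\begin{lemma}\label{apriori}
If $v$ is a regular solution, $u$ is any solution, and $f$ is holomorphic on the disc, then
\[
\Big|\sum{}'f(z_i)u_iv_i\Big|\lesssim\frac{\ell R^2}{\rho^2}\,\|f\|\,\|u\|\,\|v\| .
\]
\end{lemma}

\begin{proof}
Take $\gamma=(\kappa(0)/\kappa)^{1/2}$, for which $L\gamma=\hh\gamma\kappa$. Since $\rho$ is large, $\LL\gamma$ is positive on the real axis, and $|\LL\gamma|\gtrsim\rho^2/R^2$ on the disc. By \eqref{tele} the forms $T_x$ increase with $x$. By \eqref{T} the last one is $O(\ell)$ in the coordinates $(v_n,\hat v)$. Hence
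\[
0=T_\mu(v,v)\le T_x(v,v)\lesssim\ell\|v\|^2,\qquad T_x(u,u)\le C\ell\|u\|^2 .
\]
Also $\Delta(x)=O(\ell^2)$ for $\mu\le x\le\ell+\hh$. So \eqref{disc} gives $|T_x(u,v)|\lesssim\ell\|u\|\|v\|$. Now sum by parts using \eqref{tele}. The supremum and the total variation of $f/\LL\gamma$ on $[0,\ell]$ are $O(\|f\|R^2/\rho^2)$.
\end{proof}

For any $\ell$ and any bounded potential we also have the trivial bound
\begin{equation}\label{trivial}
\Big|\sum{}'f(z_i)u_iv_i\Big|\le C_\ell\max_i|f(z_i)|\,\|u\|\,\|v\| .
\end{equation}
It replaces Lemma \ref{apriori} when $\ell\le\ell_0$.

Finally, let $v$ be a regular solution for a varying potential, and $u$ any solution at the given time. Summing the increments of $\Wr(u,\dot v)$ gives
\begin{equation}\label{green}
\hh\big(u_n\dot{\hat v}-\hat u\,\dot v_n\big)=\Wr(u,v)\frac{\dot v_0}{v_0}+\sum{}'\dot F(z_i)u_iv_i .
\end{equation}

\subsection{The initial value}
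Put $\Lambda(x)=\int_0^x\log2s_y\,dy$, so that $\Lambda(r-x)=-\Lambda(x)$. Define
\[
2H=\sum_{i,j\ge2}\Lambda(m_{ij})-\sum_{i\ge2}\Lambda(m_{i1})-\sum_{j\ge2}\Lambda(m_{1j}),
\]
where the matrix \eqref{matrix} is evaluated at $\ell=\mu$. For an admissible labelling, let $U_i$ be $(-1)^{p_1}([2z_i][2\sigma])^{1/2}$ times the symbol of $\tau(z_i)$, with $p_1$ also taken for $\tau(z_i)$.

\begin{proposition}\label{initial}
One has $H=-\Psi$, $U_0>0$, and
\[
W(\mu)\,U_0^2=2hz_0s_{2\sigma}\,\Upsilon^2\,\Xi^2e^{2H}\big(1+O(1/B)\big).
\]
\end{proposition}

\begin{proof}
Put $\langle k\rangle=2s_k$, so that $\langle r-1\rangle!=r$. For $\tau(z_0)$ the sum \eqref{racah} has one term. So $U_0>0$ and, with the matrix of $\tau(z_0)$,
\begin{equation}\label{U0}
U_0^2=\frac{\langle2z_0\rangle\langle2\sigma\rangle}{r^2}\,\frac{\prod_{i,j\ge2}\langle m_{ij}-\hh\rangle!}{\prod_{i\ge2}\langle m_{i1}-\hh\rangle!\,\prod_{j\ge2}\langle m_{1j}-\hh\rangle!}.
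\end{equation}
Apply the trapezoid and midpoint rules to $\log S$, and use $\langle k\rangle!\,\langle r-1-k\rangle!=r$. This gives
\begin{align*}
\langle k\rangle!&=k!\,e^kk^{-k}\,e^{\Lambda(k)}S(k)^{1/2}(1+O(h)),&&0\le k\le r/2,\\
\langle m-\hh\rangle!&=r^{1/2}e^{\Lambda(m)}\,\frac{\xi(m)}{\xi(r-m)}\,(1+O(h)),&&0<m<r .
\end{align*}
Use the first formula for $\langle\alpha\rangle!$, $\langle\beta\rangle!$ and $\langle\alpha+\beta\rangle!$, and the second for the other twelve factorials. For those twelve, $r-m_{ij}\gtrsim B$. The eight off-diagonal entries produce $\Xi^2$.

The four entries of the lower block are $\gtrsim B$, and each is $\hh$ less than the value $m$ used in $H$. Since $\Lambda(m-\hh)=\Lambda(m)-\hh\log\langle m\rangle+O(1/B)$, they produce the factor $\frac14(s_{A-\mu}s_{A+\mu}s_{B-\mu}s_{B+\mu})^{-1/2}$. Also $\langle2z_0\rangle=4hz_0S(\alpha+\beta)(1+O(h))$, and
\begin{equation}\label{Wmu}
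W(\mu)=S(\alpha+\beta)^{-3/2}\big(S(\alpha)S(\beta)s_{A-\mu}s_{A+\mu}s_{B-\mu}s_{B+\mu}\big)^{1/2}.
\end{equation}
Multiplying these factors gives the stated formula.

By continuity it suffices to prove $H=-\Psi$ for $\alpha,\beta>0$. We have $\partial_\sigma H=\log(P/Q)$. By \eqref{dPsi}, $H+\Psi$ does not depend on $\sigma$. Evaluating where $P=Q$ shows that it equals $\max_\sigma H$.

This maximum is continuous and homogeneous of degree one in $(\mu,\nu,A,B,r)$, so we may take these to be even integers. Multiply them by $k$. Formula \eqref{U0} holds for every admissible $\sigma$, and gives $\log U_0=H+O(\log k)$ uniformly in $\sigma$. The orthogonality of $6j$ symbols gives $\sum_\sigma U_0^2=1$, a sum of $O(k)$ terms. Letting $k\to\infty$ shows that the maximum is $0$.
\end{proof}

\subsection{The recursion for the $6j$ symbols}
The three-term recursion in one label \cite{SG,TW,MP} is that of the $q$-Racah polynomials \cite{KR}. We need it in the form
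\begin{equation}\label{qrec}
(aw)(z_i+\hh)\,U_{i+1}+(aw)(z_i-\hh)\,U_{i-1}=\big(c_{2\sigma}-b_1(z_i)\big)U_i,
\end{equation}
where
\[
w(x)^2=\frac{W(x)^2S(2x)^2}{S(2x-1)S(2x+1)},\qquad
b_1(z)=\frac{c_\mu c_\nu c_Ac_B}{c_{z-1/2}\,c_{z+1/2}}+\frac{s_\mu s_\nu s_As_B}{s_{z-1/2}\,s_{z+1/2}} .
\]
Here is the translation. Write $(x)_k=[x][x+1]\cdots[x+k-1]$ and $y=m_{31}-\hh$. Sears' transformation \cite[(III.15)]{GR} applied to \eqref{racah} shows that $U_i/U_0$ is a positive multiple, independent of $\sigma$, of the $q$-Racah polynomial
\[
\Pi_i=\sum_k\frac{(-i)_k(i+2\mu+1)_k(-y)_k(y+A-B+\alpha+1)_k}{(1)_k(\alpha+1)_k(\mu+1-B)_k(A+\mu+1)_k}.
\]
By \cite[(14.2.3)]{KLS},
\begin{gather*}
(c_{2\sigma}-c_{A-B+\alpha+1})\Pi_i=Y(z_i)(\Pi_{i+1}-\Pi_i)+Y(-z_i)(\Pi_{i-1}-\Pi_i),\\
Y(z)=\frac{2\,s_{z+1/2+\mu}\,s_{z+1/2-\nu}\,s_{B-z-1/2}\,s_{A+z+1/2}}{s_{2z}\,s_{2z+1}} .
\end{gather*}
One has $Y(x-\hh)Y(-x-\hh)=(aw)(x)^2$. Also $c_{A-B+\alpha+1}-Y(z)-Y(-z)=b_1(z)$, because both sides are even and $r$-periodic, vanish at $i\infty$, and have the same residues. Since the $U_i$ are orthonormal as functions of $\sigma$, \eqref{qrec} follows.

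\begin{lemma}\label{gauge}
There are positive numbers $\tilde W(z_i)=W(z_i)(1+O(B^{-2}))$ such that $\tilde W(z_i)^{1/2}U_i$, $0\le i\le n$, extends to a regular solution of \eqref{rec} with a potential $\tilde F=F+O(B^{-2})$. If $B$ is large, then $\tilde F$ is even and holomorphic, and this estimate holds on $|z|\le\theta'B$.
\end{lemma}

\begin{proof}
If $\tilde W(x-\hh)\tilde W(x+\hh)=w(x)^2$, then \eqref{qrec} becomes \eqref{rec} with
\[
\tilde F=b+(c_{2\sigma}-b_1)/\tilde W .
\]
If $B$ is bounded, put $\tilde W(z_0)=W(z_0)$ and solve recursively. Then $\tilde W\asymp s_As_B$ and $\tilde F=O(1)$, which is all that is claimed.

If $B$ is large, apply Lemma \ref{average} to $2\log(w/s_As_B)$. This gives an even solution $\tilde W=W(1+O(B^{-2}))$. Evenness implies $\tilde W(\hh)=w(0)=W(0)/S(1)$, and with this value the poles of $\tilde F$ at $\pm\hh$ cancel. On $|z|=\theta'B$ we have $b-\mu\nu/z^2=O(B^{-2})$ and $b_1-b_0=O(h^2+s_As_B/B^2)$. So $\tilde F-F=O(B^{-2})$ on that circle, and hence inside it.
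\end{proof}

\subsection{The limit of constant potential}
Put $\eps_0=\min(1/\rho,\,C_\ell/B)$, for a suitably large $C_\ell$.

\begin{proposition}\label{flow}
There is an $X=\cos\omega\in(-1,1)$ with the same phase as $F$, and $D_0/D(\ell)\asymp1$. Let $v$ and $v^0$ be the regular solutions with potentials $F$ and $X$, and with initial values $e^{-\Psi}$ and $e^{-\Psi_0}$. Then $\|v\|\asymp\|v^0\|$ and
\[
v_n=\big(D_0/D(\ell)\big)^{1/4}v^0_n+O(\eps_0)\|v^0\| .
\]
\end{proposition}

\begin{proof}
\emph{The path.} Follow the vector field $\lambda_1\partial_1+\lambda_2\partial_2$ for $0\le t<\infty$, where
\[
\lambda_1=\frac{\gamma_2(\ell)}{\gamma_2(\ell)-\gamma_1(\ell)},\qquad \lambda_2=1-\lambda_1 .
\]
Both coefficients lie in $(0,1)$. So the path exists for all time and stays reduced, and $\dot B=1$. We have $\dot F=L\gamma$ with $\gamma=\lambda_1\gamma_1+\lambda_2\gamma_2$, and $\gamma(\ell)=0$. Therefore
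\begin{equation}\label{Ddot}
\dot D(\ell)=-4\chi D(\ell),\qquad \chi=\hh\gamma'(\ell)\big(\ell^2F(\ell)-\mu\nu\big)=O(\ell^2\|\gamma\|/R^2).
\end{equation}
So $D(\ell)$ keeps its sign, and by \eqref{var} the phase is constant.

Proposition \ref{fields} gives $\|\gamma\|\lesssim\min(\lambda_1,\lambda_2)(\rho\rho_*)^{-1/2}$. Put $y=\int_0^t\min(\lambda_1,\lambda_2)$. Then $\rho(t)\ge\rho(0)+y$ and $\rho_*(t)\ge y$. Changing variables to $y$, and using $R^2\gtrsim\rho B$, we get
\begin{equation}\label{int}
\int_0^\infty\frac{\|\gamma\|}{\rho^2}\,dt\lesssim\frac1{\rho(0)^2},\qquad \int_0^\infty\frac{\|\gamma\|}{R^2}\,dt\lesssim\frac1{\rho(0)B(0)} .
\end{equation}
In particular $\int|\chi|\,dt\lesssim1$.

\emph{The solution along the path.} We claim that
\begin{equation}\label{ode}
\dot v_n=\chi v_n+O(\zeta)\|v\|,\qquad \dot{\hat v}=-\chi\hat v+O(\zeta)\|v\|,
\end{equation}
where $\zeta=\|\gamma\|\min(\ell/\rho^2,\,C_\ell/R^2)$.

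Since $\gamma(\ell)=0$, the quantities $\dot\Psi$, $\chi$ and $\dot F(z_i)$ are at most $C_\ell\|\gamma\|/R^2$. So the second bound follows from \eqref{green} and \eqref{trivial}. It implies the first when $\ell\le\ell_0$.

Now let $\ell>\ell_0$. By Lemmas \ref{forms} and \ref{apriori}, replacing $\dot F$ by $\LL\gamma$ in \eqref{green} costs $O(\ell\|\gamma\|/\rho^2)\|u\|\|v\|$. By \eqref{tele}, the right side of \eqref{green} then becomes
\[
\big(K(\mu)-\dot\Psi\big)\Wr(u,v)+\hh\big(T_{\ell+1/2}+T_{\ell-1/2}\big)(u,v).
\]
The coefficient of $\Wr$ is $O(\ell\|\gamma\|/R^2)$, by \eqref{K} and \eqref{var}. At $z=\ell$ we have $g=0$ and $K_-=-K_+$. So by \eqref{T} the second term is
\[
-\hh K_+(u_n\hat v+\hat uv_n)+\hh(a_+^2g_++a_-^2g_-)u_nv_n .
\]
For $|y|\le1$ we have $\gamma(\ell+y)=2y\ell\gamma'(\ell)+O(\|\gamma\|/R^2)$. Hence \eqref{K} gives $K_+=\chi+O(\ell\|\gamma\|/R^2)$. Moreover,
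\[
a_\pm^2g_\pm=\frac{\gamma(\ell\pm1)}{4\ell}\,\frac{N(\ell\pm\hh)}{(\ell\pm\hh)^2},
\]
and on $[\mu,\ell+\hh]$ the function $N(x)/x^2$ is $O(\ell^2)$ with derivative $O(\ell)$. So $a_+^2g_++a_-^2g_-=O(\ell\|\gamma\|/R^2)$. Taking $(u_n,\hat u)=(0,1)$ and $(1,0)$ proves \eqref{ode}.

By \eqref{int}, $\int\zeta\,dt\lesssim\eps_0$. Gronwall's inequality shows that $(v_n,\hat v)$ converges, that $\|v(t)\|\asymp\|v(\infty)\|$, and that
\begin{equation}\label{end}
v_n(0)=e^{-\int\chi}\,v_n(\infty)+O(\eps_0)\|v(\infty)\| .
\end{equation}

\emph{The end of the path.} The derivative $\dot F(\ell)=D(\ell)\gamma'(\ell)$ is integrable, so $F(\ell)$ has a limit $X$. Since $F$ is bounded on $|z|\le\theta'B$ and $B\to\infty$, $F\to X$ locally uniformly. We show that $|X|<1$.

If $|X|\ge1$, then the limit of $D(\ell)$ is $\le0$, because $\alpha,\beta\le2\ell$. By \eqref{Ddot}, $D(\ell)\le0$ along the whole path. So $\cos\vartheta$ has constant sign on $(\mu,\ell]$; by symmetry, say it is positive. Then $\alpha>0$ by Section 3.2, and $X\ge\mu\nu/\ell^2>-1$. Hence $X\ge1$, and the limit of $\arccosh\cos\vartheta$ is at least
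\begin{equation}\label{X1}
\arccosh\frac{z^2-\mu\nu}{\sqrt N}=\frac12\log\frac{(z+\mu)(z-\nu)}{(z-\mu)(z+\nu)} .
\end{equation}
This is positive and is $\sim\alpha/z$ at infinity. So $\psi\to\infty$, contradicting the constancy of the phase.

Thus $|X|<1$. The limit of $D$ is linear in $z^2$ with positive slope, so $z_-$ converges to its zero. By dominated convergence, $\phi,\psi,\Psi$ converge to their values for $X$. Hence $X$ has the required phase, and $v(\infty)=v^0$. By \eqref{Ddot}, $e^{-\int\chi}=(D_0/D(\ell))^{1/4}$, and \eqref{end} is the assertion when $D(\ell)\ne0$.

Near $D(\ell)=0$, the distance of the phase from its value at $z_-=\ell$ is asymptotic to $|D(\ell)|^{3/2}/(3\kappa(\ell)\sqrt{N(\ell)})$. The same holds for the constant potential, with $D_0$ and $\sin^2\omega$ in place of $D(\ell)$ and $\kappa$. So $D_0/D(\ell)$ extends continuously, with value $(\sin^2\omega/\kappa(\ell))^{2/3}$. The assertion extends with it.
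\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tilde v$ be the regular solution with the potential $\tilde F$ of Lemma \ref{gauge} and with $\tilde v_0=e^{-\Psi}$. Join $F$ to $\tilde F$ by a line segment. Apply \eqref{green} along it, with Lemma \ref{apriori} or \eqref{trivial}. Since $R\le B$, Gronwall's inequality gives $\|\tilde v-v\|\lesssim\eps_0\|v\|$.

By Proposition \ref{initial} and Lemma \ref{gauge},
\[
W(\ell)^{1/2}U_n=(2hz_0s_{2\sigma})^{1/2}\,\Upsilon\,\Xi\,\tilde v_n\,(1+O(1/B)).
\]
By \eqref{d0}, $z_0^{1/2}\Upsilon v^0_i=z_i^{1/2}d_i(\omega)$. Proposition \ref{flow} and \eqref{env} now give
\[
(-1)^{p_1}\{j\}=\frac{s_1U_n}{(s_{2\ell}s_{2\sigma})^{1/2}}=\sqrt2\,h^{3/2}\,\Xi\,\Big(\frac{\ell}{W(\ell)s_{2\ell}}\Big)^{1/2}\Big(\frac{D_0}{D(\ell)}\Big)^{1/4}(d+e),
\]
with $e$ as in the theorem. The last identity in \eqref{FD} completes the proof.
\end{proof}

\section{A uniform estimate}

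Theorem \ref{cases}(i) follows from Theorem \ref{main} and the next lemma. It is an inequality of Bernstein type; see \cite{BL,HS} for related bounds. We include a proof by the classical methods of Sonin and Liouville.

In this section and in Section 7, put $y=\log\tan(\omega/2)$ and $f(y)=d(\omega)$, and let a prime denote $d/dy=\sin\omega\,d/d\omega$. The Jacobi differential equation is
\begin{equation}\label{jac}
f''+Vf=0,\qquad V=D_0-\tfrac14(1-X^2).
\end{equation}
Where $D_0<0$, \eqref{var} shows that $\psi$ is the integral of $|D_0|^{1/2}$ between $y$ and the nearest zero of $D_0$.

\begin{lemma}\label{bern}
One has $|D_0|^{1/4}(|f|+|f'|/\ell)\lesssim e^{-\psi}$. Where $D_0\le0$, one has $|f'|\le2\ell|f|$.
\end{lemma}

\begin{proof}
The case $\ell=\hh$ is trivial, so let $\ell\ge1$. As $f$ is an entry of a unitary matrix, $|f|\le1$. The maximum of $D_0$ is $M=N(\ell)/\ell^2\ge\frac14$, attained at some point $y_0$. The maximum of $V$ is attained at $X=b(\ell)$, where $D_0\ge M-\frac1{16}\ge M/2$.

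The energy $E=f'^2+Vf^2$ satisfies $E'=V'f^2$ and vanishes at $\pm\infty$. So it is non-negative, and it increases and decreases with $V$. By the Cauchy--Schwarz inequality and \eqref{rec},
\[
E\le2\ell^2\int|X-b(\ell)|f^2\,dX\le2\ell\,\big(a(\ell+\hh)^2+a(\ell-\hh)^2\big)^{1/2}\lesssim M^{1/2}\le\ell .
\]
This gives the bound for $f'$ where $D_0\ge0$.

With $w=e^{2y}$, the function $(1+w)^2D_0$ is $\beta^2(w-w_-)(w_+-w)$, or a multiple of $w-w_-$ if $\beta=0$. Here $w_-\ge0$. Hence $\log D_0$ is concave in $y$, and the set where $D_0>0$ and $|D_0'|\le D_0^{3/2}$ is a compact interval $I\ni y_0$. Put
\[
\mathcal E=D_0^{1/2}f^2+D_0^{-1/2}\big(f'+fD_0'/4D_0\big)^2 .
\]
Then $\mathcal E(y_0)\lesssim1$, and \eqref{jac} gives
\[
|(\log\mathcal E)'|\le D_0^{-1/4}(D_0^{-1/4})''+\tfrac14(1-X^2)D_0^{-1/2}.
\]
The first term is non-negative by concavity. Its integral over $I$ is at most $\hh$, by integration by parts. The integral of the second term is at most $\pi/4\ell$. So $\mathcal E\lesssim1$ on $I$.

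By symmetry it remains to treat $y\ge y_1=\max I$. Put $D_1=D_0(y_1)$. Then $E\lesssim D_1^{1/2}$ for $y\ge y_1$, because either $E$ decreases there or $D_1\ge M/2$. Beyond the last zero of $V$, both $|f|$ and $|f'|$ decrease. Hence $f'^2\lesssim D_1^{1/2}$ for $y\ge y_1$.

Let $y_+\le\infty$ be the last zero of $D_0$. We claim that $D_0^{1/2}f^2$ and $|ff'|$ are bounded on $[y_1,y_+]$. If $D_1\le100$, this follows from $|f|\le1$. Otherwise
\[
D_1^{1/2}=-(\log D_0)'(y_1)\le4+\frac{2w}{w_+-w},
\]
so $y_+-y_1\lesssim D_1^{-1/2}$. Then $|f|\lesssim D_1^{-1/4}$ on $[y_1,y_+]$, and the claim follows.

For $y\ge y_+$ we have $ff'<0$ and $(ff')'=f'^2+|V|f^2\ge2|D_0|^{1/2}|ff'|$. So $|ff'|\lesssim e^{-2\psi}$. Also $E\ge0$ gives $|D_0|^{1/2}f^2\le|ff'|$. Finally $|V|\le\beta^2$ there, so $f'^2-\beta^2f^2$ increases to $0$. Thus $|f'|\le\beta|f|\le2\ell|f|$.
\end{proof}

\section{One face degenerate}

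We prove Theorem \ref{cases}(ii). The numbers $m_{ij}-\hh$ are proportional to $k$. They measure the slack in the four Clebsch--Gordan inequalities for each of the four faces. If two of them vanished for the same face, an edge would have length $0$ or $\pi$, and a second face would be degenerate. So $n=0$, and all other entries are $\asymp k$. Constants here depend on the ray.

The limiting Gram matrix is positive semidefinite with a singular principal submatrix, so its determinant vanishes. By Lemma \ref{roots}, $P/Q=1+O(1/k)$. Now $\partial_\sigma H=\log(P/Q)$, $\partial_\sigma^2H\asymp-1/k$ nearby, and $\max_\sigma H=0$. Hence $H=O(1/k)$. This is the cancellation of exponential factors conjectured in \cite[\S6]{TW}. Proposition \ref{initial} gives
\[
\{j\}^2=\frac{h^2\,\Upsilon^2}{W(\mu)S(\alpha+\beta)}\big(1+O(1/k)\big).
\]
Insert \eqref{Wmu} and $\Upsilon^2=\big((\alpha+\beta)/2\pi\alpha\beta\big)^{1/2}(1+O(1/k))$. This yields the stated formula, and the sign follows from $U_0>0$. \qed

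The argument includes the case of a face of perimeter $2\pi$. Rays of the type considered do exist, a point left open in \cite{TW}. Take $r=8$, $j_{12}=j_{23}=1$, $j_{13}=2$ and $j_{14}=j_{24}=j_{34}=\frac32$. The limit consists of three points on the equator of a great $2$-sphere, together with a pole.

\section{The classically forbidden case}

We prove Theorem \ref{cases}(iii); constants here depend on $\delta$. By \eqref{FD} and Proposition \ref{flow}, $-D_0\gtrsim r^2$. Exchanging $\alpha$ and $\beta$ and replacing $\omega$ by $\pi-\omega$ multiplies $d$ by $(-1)^n$, so we may assume $\phi=0$. Then $-D_0$ increases to $\alpha^2$ as $y\to-\infty$. Hence $\alpha\gtrsim r$, and so $\rho\gtrsim r$. The first two derivatives of $D_0$ are $O(r^2(1-X^2))$. It follows that $\psi\gtrsim r$.

It also follows that the error-control function of \eqref{jac} has variation $O(1/r)$ on $(-\infty,y]$. The Liouville--Green theorem \cite[Ch.~6, Theorem 2.1]{Ol} gives
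\[
f=C_0\,|D_0|^{-1/4}e^{-\psi}(1+O(1/r)),\qquad C_0=\alpha^{1/2}\lim_{y\to-\infty}fe^{\psi}.
\]
Put $\lambda(m)=m\log m-m$. We have $\psi=\Psi_0-\int_\mu^\ell\arccosh\cos\vartheta\,dz$. So by \eqref{d0} and \eqref{X1}, as $y\to-\infty$,
\begin{align*}
\psi+\alpha y&\to\lambda(\alpha)-\hh\big(\lambda(m_{12})+\lambda(m_{22})-\lambda(m_{11})-\lambda(m_{21})\big),\\
fe^{-\alpha y}&\to\frac1{\alpha!}\Big(\frac{(n+\alpha)!\,(n+\alpha+\beta)!}{n!\,(n+\beta)!}\Big)^{1/2}.
\end{align*}
Since $m_{12},m_{22}\ge\alpha\gtrsim r$, Stirling's formula gives
\[
C_0=\big(2\pi\,\xi(m_{11})\xi(m_{12})\xi(m_{21})\big)^{-1/2}(1+O(1/r)).
\]
By Lemma \ref{bern}, the error in Theorem \ref{main} is $O(|d|/r)$. Substitution completes the proof. \qed

\section{Questions}

\begin{enumerate}
\item Can one take $C=2\pi$ in Theorem \ref{cases}(i)? That would make the amplitude of \cite{TW} an exact upper bound. Our argument does not give the best constant.
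\item What is the best bound for $\eps$ in terms of $B$ alone? We have shown only that it tends to zero.
\item Does Theorem \ref{main} have an analog for real $q$, uniform in the size of the hyperbolic tetrahedron? The proof of Proposition \ref{fields} uses antipodes, and does not apply as it stands.
\end{enumerate}

\end{document}
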